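\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Capitulation types that force a $3$-class field tower of length at most $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be any number field with $\mathrm{Cl}_3(K)\cong[3,3]$. We prove that the $3$-class field tower of $K$ has length at most $3$ if the capitulation type of $K$ contains no transposition, and that no other capitulation type bounds the length. For the four types E of Scholz and Taussky we list all possible Galois groups, and the length is exactly $3$ when $K$ is imaginary quadratic. We also classify the Schur $\sigma$-groups with abelianization $[3,3]$ for five of the seven possible quotients of class $3$. No machine computation is used.
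\end{abstract}

\maketitle

\section{Introduction}

In 1934, Scholz and Taussky \cite{SoTa} sorted the imaginary quadratic fields $K$ with $\mathrm{Cl}_3(K)\cong[3,3]$ by the way in which ideal classes capitulate in the four unramified cyclic cubic extensions. They showed that their type D forces the length $\ell_3(K)$ of the $3$-class field tower to be $2$. Their similar claim for type E was questioned by Brink and Gold \cite{BrGo} and refuted by Bush and Mayer \cite{BuMa}. By a computer search, Bush and Mayer proved that exactly two Schur $\sigma$-groups have abelianization $[3,3]$, transfer target type $\{[3,9]^3,[9,27]\}$ and transfer kernel type $(1,4,3,1)$. Both have order $3^8$ and derived length $3$.

Mayer extended the search to all four types E and to the neighbouring types c, up to explicit bounds on the nilpotency class \cite{Ma1,Ma2,Ma3,Ma5}. The tower lengths that these computations predict for quadratic fields are tabulated in \cite[\S3]{Ma4}. For ten of the thirteen families of Zassenhaus type $(3,3)$, Ahlqvist and Pink \cite{AP} showed, also by computer, that the Schur $\sigma$-groups are $3$-adic analytic. Luo \cite{Lu} then proved by modularity methods that the corresponding towers over imaginary quadratic fields are finite. The last two results neither identify the group nor bound the length.

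The purpose of this article is to remove from the theorem of Bush and Mayer both the Schur $\sigma$ hypothesis and the hypothesis on the transfer targets, and to find exactly how far the hypothesis on the transfer kernels can be relaxed. Theorem~\ref{thmE} lists all pro-$3$ groups with abelianization $[3,3]$ and kernel type E. Theorem~\ref{thmS} lists the Schur $\sigma$-groups of every order in the three infinite families that contain these groups or those of Bartholdi and Bush \cite{BaBu}. Theorem~\ref{thmT} shows that a kernel type bounds the derived length if and only if it contains no transposition, and that $3$ is then a bound. The resulting criterion, Corollary~\ref{cor}, applies to every number field.

Several ideas are borrowed. Bartholdi and Bush obtained finite Schur $\sigma$-groups by changing one relation of a subgroup of $\mathrm{SL}_2(\Z_3)$, and varying $\sigma$-inverted relations is the basis of \cite{BBH1}. Our groups $P_6$ and $P_8$ play the part of the ``cover limits'' of \cite{Ma5}. Generic two-dimensional representations of free pro-$p$ groups were used by Zubkov \cite{Zu}, and the description of subgroups by lattices in Lemma~\ref{lattice} follows Pink \cite{Pi}.

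Section~2 recalls the transfer invariants and reads off the lower central series from the quotient of class $3$. Section~3 compares a group with an infinite group whose relations it nearly satisfies. The key point there is an identity between the two relations, which comes from Poincar\'e duality. Section~4 constructs the infinite groups, and Section~5 states and proves the main results.

\section{Transfer kernels and the lower central series}

Subgroups are closed and presentations are pro-$3$ presentations. Commutators $[g,h]=g^{-1}h^{-1}gh$ are left-normed, and $N^3$ is the subgroup generated by the cubes in $N$. We write $\gamma_k(G)$ for the lower central series, $r(G)$ for the relation rank, and $L_k=L_k(G)=\gamma_k(G)/\gamma_{k+1}(G)$. The $L_k$ are written additively and form a graded Lie ring.

Throughout, $G$ is a pro-$3$ group with $G^{ab}\cong[3,3]$, so each $L_k$ is an $\F_3$-space. Let $M_1,\dots,M_4$ be the maximal subgroups of $G$ and let $V_i\colon G^{ab}\to M_i^{ab}$ be the transfers. Recall that $V_i(h)=h^3M_i'$ for $h\notin M_i$, and that $\ker V_i\ne1$ by the group-theoretic form of Hilbert's Theorem 94.

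\begin{definition}
The \emph{transfer target type} is $\tau(G)=(M_1^{ab},\dots,M_4^{ab})$. The \emph{transfer kernel type} is $\kappa(G)=(\kappa_1,\dots,\kappa_4)$, where $\kappa_i=j$ if $\ker V_i=M_j/G'$ and $\kappa_i=0$ if $V_i$ is trivial. Both are taken up to renumbering of the $M_i$. We say that $\kappa$ \emph{contains a transposition} if $\kappa_i=j$ and $\kappa_j=i$ for some $i\neq j$.
\end{definition}

Both invariants depend only on $G/G''$. Kernels can only grow on passing to $G/\gamma_c(G)$ with $c\geq2$ \cite[\S3]{BuMa}, and they are unchanged for large $c$. Hence every nonzero entry of $\kappa(G/\gamma_4(G))$ is the corresponding entry of $\kappa(G)$.

\begin{definition}
$G$ is a \emph{Schur $\sigma$-group} if $r(G)=2$ and $G$ has an automorphism $\sigma$ of order $2$ that inverts $G^{ab}$.
\end{definition}

If $G$ is the Galois group of the $3$-class field tower of $K$, then $\kappa(G)$ is the capitulation type $\kappa(K)$, open subgroups of $G$ have finite abelianization, and $\ell_3(K)$ is the derived length of $G$. For $K$ imaginary quadratic, $G$ is a Schur $\sigma$-group \cite{Sh,KoVe}. For $K$ real quadratic, $r(G)\le3$ and $G$ has an involution acting as $-1$ on both $H^1(G,\F_3)$ and $H^2(G,\F_3)$ \cite{Sh,Sc,BBH2}.

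We use the following standard facts on \emph{coprime action} \cite[\S5.3]{Go}. Let an elementary abelian $2$-group $\Sigma$ act on a pro-$3$ group $N$.
\begin{itemize}
\item Fixed points of a subgroup of $\Sigma$ lift along equivariant epimorphisms.
\item So do elements inverted by $\sigma\in\Sigma$: replace a lift $g$ by $(g\sigma(g)^{-1})^{1/2}$. This operation preserves being fixed by another element of $\Sigma$.
\item If $|\Sigma|=4$, then $N$ is generated by the fixed points of the three involutions.
\end{itemize}

\begin{lemma}\label{cube}
Suppose that $G/\gamma_3$ has exponent $3$. Then $\gamma_k^3\le\gamma_{k+2}$ for all $k$. For $k\ge2$, cubing induces linear maps $\pi\colon L_k\to L_{k+2}$ with $[\pi g,h]=\pi[g,h]$ for $h\in L_1$.
\end{lemma}

\begin{proof}
For $g\in\gamma_k$ and $h\in G$, Hall's collection formula gives $[g^3,h]\equiv[g,h]^3$ modulo $\gamma_{2k+1}^3\gamma_{3k+1}$. This subgroup lies in $\gamma_{k+3}$, so the first claim follows by induction. For $k\ge2$ the subgroup then lies in $\gamma_{k+4}$. Finally, for $g,h\in\gamma_k$ and $k\geq 2$ we have $(gh)^3\equiv g^3h^3$ modulo $\gamma_{2k}^3\gamma_{3k}\le\gamma_{k+3}$.
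\end{proof}

Given generators $x,y$ of $G$, put $z=[y,x]$ and $w=[z,y]$, and number the maximal subgroups so that
\[ y\in M_1,\qquad x\in M_2,\qquad xy\in M_3,\qquad xy^{-1}\in M_4 .\]
The next lemma is known (see \cite{SoTa,BBH1}). We include a proof to fix our normalization.

\begin{lemma}\label{seven}
If $\dim L_3\le1$, then $G$ is metabelian and $\kappa(G)$ is constant or has at least three zeros. Otherwise $G/\gamma_3$ has exponent $3$, and $G$ has generators with $x^3\equiv[z,q(x)]$ and $y^3\equiv[z,q(y)]$ modulo $\gamma_4$, where $q(x),q(y)\in L_1$ are given by exactly one column of the following table.
\[
\begin{array}{c|ccccccc}
t&3&4&5&6&7&8&9\\ \hline
q(x),\,q(y)&0,\,0&0,\,x&x,\,x&0,\,-x&x,\,y&-y,\,-x&-y,\,x\\
\kappa(G/\gamma_4)&(2100)&(2122)&(3144)&(0122)&(4334)&(0134)&(2143)\\
\text{renumberings}&6&12&24&12&12&12&3
\end{array}
\]
\end{lemma}

\begin{proof}
If $G/\gamma_3$ has exponent $9$, choose generators with $y^3\equiv1$ and $x^3\equiv z^{\pm1}$ modulo $\gamma_3$. Modulo $\gamma_4$ we get $z^3\equiv[y^3,x]\equiv1$, $[z,x]\equiv1$ and $[z,y]\equiv z^{\mp3}\equiv 1$. So $|G|=27$, every $V_i$ is the cubing homomorphism, and $\kappa(G)$ is constant.

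Now let $G/\gamma_3$ have exponent $3$. If $\dim L_3\le1$, then $M_i'=\gamma_3$ for at least three $i$, and these $V_i$ are trivial. By Blackburn \cite{Bl}, a finite $3$-group whose quotient by $\gamma_4$ has maximal class is itself of maximal class, and is metabelian. So $G$ is metabelian.

If $\dim L_3=2$, define $q\colon L_1\to L_1$ by $g^3\equiv[z,q(g)]$. The congruence
\begin{equation}\label{collect}
(gh)^3\equiv g^3h^3[h,g]^3[h,g,g][h,g,h]^5 \pmod{\gamma_4(\langle g,h\rangle)}
\end{equation}
shows that $q$ is well defined and that $q(g+h)=q(g)+q(h)+\det(g,h)(g-h)$, where $\det(x,y)=1$. This equation has the $81$ solutions
\[ q(ix+jy)=i\,q(x)+j\,q(y)+ij(ix-jy). \]
In $G/\gamma_4$, the transfer to $\langle g,G'\rangle$ is the linear map $L_1\to L_1/\langle g\rangle$ that agrees with $q$ off the line $\langle g\rangle$. This gives the kernel types in the table, which are pairwise inequivalent. Changes of basis permute the $81$ solutions and induce all renumberings of the four lines. The last row sums to $81$, so the orbits of the seven columns exhaust the solutions.
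\end{proof}

We call $t$ the \emph{family} of $G$, and we call such generators \emph{standard}. This property depends only on their classes in $G^{ab}$. The numbering is chosen so that $G/\gamma_4$ has SmallGroups identifier $(243,t)$. For $t=3,4,6,8,9$, standard generators satisfy
\begin{equation}\label{std}
x^3\equiv[z,y]^{\varepsilon},\qquad y^3\equiv[z,x]^{\eta}\pmod{\gamma_4}
\end{equation}
with $(\varepsilon,\eta)=(0,0),\ (0,1),\ (0,-1),\ (-1,-1),\ (-1,1)$ respectively.

The space $L_4$ is spanned by the values of the symmetric bilinear map $S(g,h)=[z,g,h]$. Computing $[h,g^3]$ in two ways gives
\begin{equation}\label{Srel}
S(q(g),h)=-\det(g,h)\bigl(\pi z+S(g,g)\bigr).
\end{equation}
Under \eqref{std}, the cases $g,h\in\{x,y\}$ read
\begin{equation}\label{Srel2}
\varepsilon S(x,y)=\eta S(x,y)=0,\qquad \pi z+S(x,x)+\varepsilon S(y,y)=0,\qquad \pi z+S(y,y)-\eta S(x,x)=0 .
\end{equation}

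\begin{definition}
$G$ is \emph{full} if $\dim L_{2k}=1$ and $\dim L_{2k+1}=2$ for all $k\ge1$.
\end{definition}

\begin{lemma}\label{graded}
In families $5$ and $7$ we have $\gamma_4=1$. In families $4$, $6$ and $8$, put $z_k=\pi^{k-1}z$, $u_k=[z_k,x]$ and $w_k=[z_k,y]$. Then $z_k$ spans $L_{2k}$, the elements $u_k,w_k$ span $L_{2k+1}$, the class of $y^{3^k}$ is $\eta u_k$, and
\[ [u_k,x]=-z_{k+1},\qquad [u_k,y]=[w_k,x]=0,\qquad [w_k,y]=\theta z_{k+1},\qquad [u_1,z]=w_2, \]
where $\theta=1$ for $t=4$ and $\theta=0$ for $t=6,8$. In these three families, a nonsolvable group is full, and a full group has $G'$ torsion-free and $3$-adic analytic of dimension $3$.
\end{lemma}

\begin{proof}
For $t=5,7$, the equations \eqref{Srel} with $g,h\in\{x,y\}$ force $S=0$. For $t=4,6,8$, the equations \eqref{Srel2} give $S(x,y)=0$, $S(x,x)=-\pi z$ and $S(y,y)=\theta\pi z$. The spanning sets and brackets follow from Lemma~\ref{cube} and the Jacobi identity.

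In particular $L_{k+2}=\pi L_k$, and so $\gamma_{k+2}=\gamma_k^3$, for $k\ge2$. Hence $G'$ is powerful, and its dimension is the eventual value of $\dim L_{2k}+\dim L_{2k+1}$ \cite[Chapters 3, 4]{DDMS}. If $G$ is not full, this is at most $2$ and $G$ is solvable. If $G$ is full, it is $3$, and $G'$ is torsion-free because $\pi$ is injective.
\end{proof}

\section{Perturbing a presentation}

Fix $t\in\{3,4,6,8,9\}$. Let $F$ be the free pro-$3$ group on $x,y$, and put
\[ F_4=\gamma_2(F)^3\gamma_4(F),\qquad F_5=\gamma_2(F)^9\gamma_3(F)^3\gamma_5(F). \]
Cubes and elements of $\gamma_3(F)$ are central modulo $F_4$. The quotient $F_4/F_5$ is central in $F/F_5$ and has $\F_3$-basis $z^3$, $[z,x,x]$, $[z,x,y]$, $[z,y,y]$.

\begin{definition}
A subgroup $R$ of $F$ is \emph{admissible} if it is the normal closure of two elements
\[ r_1\equiv x^3[z,y]^{-\varepsilon},\qquad r_2\equiv y^3[z,x]^{-\eta}\pmod{F_4}. \]
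\end{definition}

Let $R$ be admissible and put $P=F/R$. The group $R/[R,F]$ has two generators and maps onto the subgroup $\langle x^3,y^3\rangle\cong\Z_3^2$ of $F^{ab}$. Therefore
\begin{equation}\label{hopf}
R/[R,F]\cong\langle x^3,y^3\rangle\le F^{ab},\qquad R\cap F'=[R,F].
\end{equation}
It follows that $P$ belongs to family $t$ and that $r(P)=2$. If $G$ is a quotient of $P$ with $G^{ab}\cong[3,3]$ and $r(G)=2$, the same argument applies to the relation subgroup of $G$ and shows that $G=P$. By \eqref{std}, every group in family $t$ is a quotient of some such $P$.

\begin{definition}
Let $G$ belong to family $t$, with standard generators $x,y$, and let $c\geq4$. We say that $G$ \emph{matches $R$ to level $c$} if $r_1$ and $r_2$ map into $\gamma_c(G)$. Their classes $(d_1,d_2)\in L_c(G)^2$ form the \emph{defect}.
\end{definition}

A match to level $4$ is automatic. If $G$ matches $R$ to every level, with generators that may depend on the level, then $G$ is a quotient of $P$ by compactness of $G\times G$.

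\begin{lemma}\label{compare}
Suppose that $r(G)=2$ and that $G$ matches $R$ to level $c$. Then $G'/\gamma_{c+1}(G)$ and $P'/\gamma_{c+1}(P)$ are the same quotient of $F'$. In particular $L_k(G)=L_k(P)$ for $k\le c$. The quotient $G/\gamma_{c+1}(G)$ of $F$ is determined by the defect.
\end{lemma}

\begin{proof}
Choose $s_i\in\gamma_c(F)$ with $r_i=s_i$ in $G$. The normal closure $\tilde R$ of the $r_is_i^{-1}$ is admissible, so $G=F/\tilde R$. By \eqref{hopf},
\[ \tilde R\gamma_{c+1}(F)\cap F'=[\tilde R,F]\gamma_{c+1}(F)=[R,F]\gamma_{c+1}(F)=R\gamma_{c+1}(F)\cap F'. \]
The defect determines the $s_i$ modulo this subgroup.
\end{proof}

\begin{lemma}\label{move}
Let $t\in\{4,6,8\}$ and suppose that $G$ matches $R$ to level $c=2k+1\ge5$. Multiplying $x$ and $y$ by elements $g,h\in\gamma_{c-2}(G)$ of classes $iw_{k-1}$ and $jw_{k-1}$ preserves the match and adds
\[ \bigl(iw_k,\ (1+\theta)jw_k-\theta iu_k\bigr) \]
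to the defect. So we can arrange that $d_1,d_2\in\langle u_k\rangle$. If an involution $\sigma$ inverts $x$ and $y$, the new generators can also be chosen inverted by $\sigma$.
\end{lemma}

\begin{proof}
Work modulo $\gamma_{c+1}(G)$. By Lemma~\ref{cube}, the values of elements of $F_4$ do not change. By \eqref{collect}, $x^3$ changes by $\pi g+[g,x,x]=iw_k$, and $y^3$ changes by $\pi h+[h,y,y]=(1+\theta)jw_k$. The commutator $[z,x]$ changes by $[h,x,x]+[y,g,x]+[z,g]=\theta iu_k$. The change in $[z,y]$ is likewise a multiple of $\theta$, and $\varepsilon\theta=0$. For the last claim, use generators $g_0xg_0$ and $h_0yh_0$, where $g_0,h_0$ are $\sigma$-inverted representatives of half the required classes.
\end{proof}

The next result takes the place of the computer search.

\begin{proposition}\label{key}
Let $t\in\{4,6,8\}$ and let $P=F/R$ be full. Suppose that $r(G)=2$ and that $G$ matches $R$ to level $c$ with defect $(d_1,d_2)$. Then
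\[ [d_1,x]=\varepsilon\eta\,[d_2,y]\ \text{ in }L_{c+1}(G),\qquad\text{and}\qquad \dim L_{c+1}(G)\ge\dim L_{c+1}(P)-1 .\]
In particular, if $c=2k+1$ and the defect is $(\mu u_k,\lambda u_k)$ with $\mu\neq0$, then $G$ has class $c$ and order $3^{3k+2}$, and is determined by $R$, $k$, $\mu$ and $\lambda$.
\end{proposition}

\begin{proof}
Put $N=[R,F]^3[R,F,F]\le F_5$. Commutation induces a linear surjection
\[ \psi\colon R/R^3[R,F]\otimes F/\Phi(F)\longrightarrow[R,F]/N \]
from a space of dimension $4$. In $F_4/F_5$ we have, additively,
\begin{align*}
[r_1,x]&=-\varepsilon[z,x,y], & [r_1,y]&=-z^3-[z,x,x]-\varepsilon[z,y,y],\\
[r_2,y]&=-\eta[z,x,y], & [r_2,x]&=z^3+[z,y,y]-\eta[z,x,x].
\end{align*}
These span a space of dimension $3$. So $\ker\psi$ lies in the line spanned by $r_1\otimes x-\varepsilon\eta\,r_2\otimes y$. We claim that $\ker\psi\ne0$.

Suppose first that some $g\in F$ has order $3$ in $P$. Then $g\notin\Phi(F)$, because $P'$ is torsion-free. By \eqref{hopf}, $g^3\otimes g$ is a nonzero element of $\ker\psi$.

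Otherwise $P$ is torsion-free and analytic of dimension $3$, hence a Poincar\'e duality group of dimension $3$ \cite[V.2.5.8]{La}, \cite{Se}. Let $\Omega=\Z_3[[P]]$, with augmentation ideal $I$. The presentation of $P$ is minimal, so the kernel of the map $\Omega^2\to R/R'$ given by $r_1,r_2$ is the last term of the minimal free resolution of $\Z_3$. It is therefore free on one element $(a_1,a_2)$, and
\[ \Omega/(\Omega a_1+\Omega a_2)=H^3(P,\Omega)\cong\Z_3 .\]
The action of $P$ on this module is trivial, since $P^{ab}$ is finite and $1+3\Z_3$ is torsion-free. Thus $a_1,a_2$ generate $I$, and $a_i\equiv g_i-1$ modulo $I^2$ for some generators $g_1,g_2$ of $F$. The relation $r_1a_1+r_2a_2=0$ gives $[r_1,g_1][r_2,g_2]\in[R,F,F]R'$. As $R'\le[R,\Phi(F)]\le N$, the claim follows.

So $[r_1,x][r_2,y]^{-\varepsilon\eta}\in N$. Since $R$ maps into $\gamma_c(G)$, the group $N$ maps into $\gamma_{c+2}(G)$. This proves the first assertion.

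Write $G=F/\tilde R$ and $B=[R,F]\gamma_{c+1}(F)=[\tilde R,F]\gamma_{c+1}(F)$, and put $B^*=B^3[B,F]\le F_5$. By \eqref{hopf}, $B^*$ lies in both $[R,F]\gamma_{c+2}(F)$ and $[\tilde R,F]\gamma_{c+2}(F)$. Its index in the first group is at least $3^3$, by the four formulas above. Its index in the second is at most $3^4$, because that quotient is elementary abelian and is generated by four commutators. Hence $|G/\gamma_{c+2}(G)|\ge\frac13|P/\gamma_{c+2}(P)|$, and Lemma~\ref{compare} gives the second assertion.

In the final situation the first assertion reads $\mu z_{k+1}=0$. So $L_{c+1}(G)=0$, and Lemma~\ref{compare} applies.
\end{proof}

\section{The infinite groups}

Let $\Sigma=\langle\sigma,\iota\rangle$ act on $F$ by $\sigma\colon(x,y)\mapsto(x^{-1},y^{-1})$ and $\iota\colon(x,y)\mapsto(x,y^{-1})$. Call the relators $r_1,r_2$ of an admissible subgroup \emph{symmetric} if $\sigma$ inverts both, $\iota$ fixes $r_1$, and $\sigma\iota$ fixes $r_2$. For each $t$ we now fix an admissible $R_t$ with symmetric relators and put $P_t=F/R_t$. For $t=3,4,9$ we take any symmetric lifts from $F/F_4$; these exist by coprime action. For $t=6,8$ we take
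\begin{equation}\label{Pt}
P_t=\langle x,y\mid (xy)^3=(y^{-1}x)^3,\ x^6=(xy)^{-3\varepsilon}\rangle .
\end{equation}
Let $\Delta=\Z_3[\omega]\rtimes\langle\omega\rangle$ be the pro-$3$ completion of the $(3,3,3)$ triangle group, where $\omega^2+\omega+1=0$. Then $\dim L_k(\Delta)=1$ for all $k\ge2$.

\begin{lemma}\label{flat}
Let $t\in\{6,8\}$. The relation subgroup $R_t$ of \eqref{Pt} is admissible and has symmetric relators. In $P_t$ the subgroup $M_1'=\langle w\rangle$ is central, and $P_t/M_1'\cong\Delta$. In every group of family $t$ with standard generators,
\begin{equation}\label{transfer}
V_1(x)=r_1M_1',\qquad V_1(y)=r_2M_1' .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho_1=x^3[z,y]^{-\varepsilon}$ and $\rho_2=y^3[z,x]$. By \eqref{collect}, the defining relators are congruent modulo $F_4$ to $\rho_2^2$ and $\rho_1^{2+\varepsilon}\rho_2^{\varepsilon}$. So $R_t$ is admissible.

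The element $h=(xy)^3$ of $P_t$ commutes with the generators $xy$ and $y^{-1}x$, so it is central. It therefore also equals $(yx)^3$ and $(xy^{-1})^3$, which shows that $R_t$ is $\Sigma$-stable. Symmetric relators are obtained by lifting $x^3,y^3$ through \eqref{hopf}. The quotient $P_t/\langle h\rangle$ is $\Delta$, and $M_1$ maps onto its translation subgroup. Hence $w\in M_1'\le\langle h\rangle$. Since $h\in\gamma_3$ and $w\notin\gamma_4$, we get $\langle w\rangle=M_1'=\langle h\rangle$.

In any $G$, the image of $V_1$ is central in $G/M_1'$. Both relators in \eqref{Pt} are products of cubes of elements outside $M_1$. So the map $R_t\to G/M_1'$ factors through $R_t/[R_t,F]\le F^{ab}$, where it is given by $f^3\mapsto V_1(f)$. This is \eqref{transfer}.
\end{proof}

For $t\in\{4,6,8\}$ and $a,b\in9\Z_3$, define
\[ G_t(a,b)=\langle x,y\mid r_1=y^a,\ r_2=y^b\rangle .\]
Put $r_{2,b}=(y^{-b/2}r_2\,y^{-b/2})^{3/(3-b)}$. The relation subgroup is $\sigma$-stable, and it is admissible with relators $r_1y^{-a}r_{2,b}^{a/3}$ and $r_{2,b}$. So $G_t(a,b)$ is a Schur $\sigma$-group in family $t$. For $a=0$ the relators $r_1,r_{2,b}$ are symmetric, and we write $G_t(0,b)=P_{t,b}=F/R_{t,b}$.

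To show that these groups are large, we map them to quaternion algebras. Let $\Lambda=\Z_3[[\alpha,\beta]]$, with maximal ideal $\m$. Let $A$ be the $\Lambda$-algebra with basis $1,X,Y,Z$, where
\[ X^2=\alpha,\qquad Y^2=\beta,\qquad Z=XY=-YX .\]
The component of an element in the span of $X,Y,Z$ is its \emph{pure part}. Define a homomorphism $\rho$ from $F$ to the elements of norm $1$ by
\[ \rho(x)=\sqrt{1+\alpha}+X,\qquad \rho(y)=\sqrt{1+\beta}+Y .\]
Square roots are always taken congruent to $1$. The map $\rho$ is equivariant if $\sigma$ acts by $(X,Y)\mapsto(-X,-Y)$ and $\iota$ by $(X,Y)\mapsto(X,-Y)$. So symmetric relators have pure parts $f_1X$ and $f_2Y$ with $f_1,f_2\in\Lambda$.

Filter $A$ by giving $X,Y$ weight $1$ and the number $3$ weight $2$. Modulo weight $4$, the group $F_4$ maps to $1$, and $x^3$, $y^3$, $[z,x]$, $[z,y]$ map to $1+(3+4\alpha)X$, $1+(3+4\beta)Y$, $1+4\alpha Y$, $1-4\beta X$. Hence
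\begin{equation}\label{linear}
f_1\equiv3+\alpha+\varepsilon\beta,\qquad f_2\equiv3+\beta-\eta\alpha\pmod{\m^2}.
\end{equation}
As $\varepsilon\ne1$, the elements $f_1,f_2,\alpha$ generate $\m$. So $O=\Lambda/(f_1,f_2)$ is a discrete valuation ring with uniformizer $\alpha$. Both relators map to $1$ in $A\otimes_\Lambda O$. Let $Q$ be the image of $F$ there.

For $t=4,6,8$, the Jacobian determinant of $(f_1,f_2)$ is congruent to the unit $1+\varepsilon\eta$. By Hensel's lemma,
\begin{equation}\label{hensel}
(f_1,f_2)\colon(3\Z_3)^2\to(3\Z_3)^2\ \text{ is a bijective isometry,}
\end{equation}
and $O=\Z_3$. Write $v$ for the $3$-adic valuation.

\begin{lemma}\label{nonsolv}
The group $Q$ is nonsolvable for the relators of $P_3$, $P_4$ and $P_9$, and for those of $P_{t,b}$ with $t\in\{6,8\}$ and $b\ne0$. For $P_4$ we have $v(\beta)=1$ in $O$, and for these $P_{t,b}$ we have $v(\beta)=v(b)$. The groups $P_4$, $P_{6,b}$ and $P_{8,b}$ are full, also when $b=0$.
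\end{lemma}

\begin{proof}
If $\eta\ne-1$, then $\beta$ is a uniformizer of $O$ by \eqref{linear}. Let $t\in\{6,8\}$. At the point $(\alpha,\beta)=(-3/4,0)$, the images of $x$, $xy$ and $y^{-1}x$ have norm $1$ and trace $-1$, hence order $3$. So $R_t$ maps to $1$, and $y$ maps to $1+Y$ with $Y^2=0$. For the relators $r_1,r_{2,b}$ we thus have $f_1=0$ and $v(f_2)=v(b)$ at this point. By \eqref{hensel}, the common zero $(\alpha,\beta)$ of $f_1,f_2$ is at distance $|b|$ from it. Since $f_1$ vanishes at both points and $\partial f_1/\partial\alpha$ is a unit, $|\alpha+3/4|\le|\beta|$. Hence $v(\beta)=v(b)$.

In all the stated cases $\alpha\beta\ne0$, so $Q$ lies in a quaternion algebra over the fraction field of $O$. A nontrivial abelian normal subgroup of $Q$ would span a two-dimensional subalgebra. Its line of pure elements would be stable under conjugation by $x$ and by $y$. But a line stable under $x$ is spanned by $X$ or by an isotropic vector in $\langle Y,Z\rangle$, and a line stable under $y$ is spanned by $Y$ or by an isotropic vector in $\langle X,Z\rangle$. None of $X,Y,Z$ is isotropic, so no line is stable under both. Thus $Q$ is nonsolvable.

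Fullness follows from Lemma~\ref{graded}, except for $P_6$ and $P_8$. For these, note that $P_{t,3^m}$ matches $R_t$ to level $2m+1$ for every $m\geq2$, and apply Lemma~\ref{compare}.
\end{proof}

In the next two lemmas $P=P_{t,b}$, where either $t=4$, $b=0$ and $m=1$, or $t\in\{6,8\}$, $b\ne0$ and $m=v(b)$. Both $P$ and its quotient $Q$ are full, so we identify them. Now $\alpha,\beta\in\Z_3$, with $v(\alpha)=1$ and $v(\beta)=m$.

For a lattice $\cL$ spanned by multiples of $X$, $Y$ and $Z$, let $\cL^*$ be the lattice spanned by the three products of two distinct basis vectors. Put $\cL_0=\langle X,Y,Z\rangle$ and $\cL_{d+1}=\cL_d^*$. Then
\begin{equation}\label{Ld}
\cL_1=\langle3^mX,3Y,Z\rangle,\qquad \cL_2=3^{m+1}\cL_0,\qquad \cL_d=3^{(m+1)\lfloor2^d/3\rfloor}\cL_{d\bmod2}.
\end{equation}
Put $\Gamma(\cL)=\{\sqrt{1+W^2}+W: W\in\cL\}$. This is a group if $\Z_3+\cL$ is a ring, in particular if $\cL^*\subseteq\cL$.

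\begin{lemma}\label{lattice}
We have $P^{(d)}=\Gamma(\cL_d)$ for $d\ge1$, $\gamma_{2n+2}(P)=\Gamma(3^n\cL_1)$ for $n\geq0$, and $\langle y^{3^k}\rangle=\Gamma(3^k\Z_3Y)$ for $k\geq 0$.
\end{lemma}

\begin{proof}
Cubing multiplies a pure part $W$ by $3+4W^2$. This factor has valuation $1$ for $W\in\cL_1$, since then $W^2\in9\Z_3$. It also has valuation $1$ for $W\in\Z_3Y$; when $m=1$, this holds because $\beta\equiv3\pmod 9$ by \eqref{linear}. For such $W$, the group $\Gamma(\Z_3W)$ is therefore generated by any element whose pure part is a unit multiple of $W$. This gives the last claim.

If $\cL^*\subseteq\cL$ and $g,h\in\Gamma(\cL)$, then $[g,h]=1+g^{-1}h^{-1}(gh-hg)$ has pure part in $\cL^*$. So $P^{(d)}\le\Gamma(\cL_d)$.

Conversely, let $g,h\in P$ have nonzero pure parts $W,W'$ on two different coordinate axes. The group $\langle g,h\rangle$ is $\Sigma$-stable. The ring $\Z_3[W,W']/(3)$ is an exterior algebra in which $[g,h]=1+2WW'$. Apply coprime action to the involution that negates $W$ and $W'$. It shows that $\langle g,h\rangle'$ contains an element whose pure part is a unit multiple of $WW'$.

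Starting from $x$ and $y$, we find by induction that $P^{(d)}$ contains elements whose pure parts generate the three axes of $\cL_d$. For $d\ge1$, these elements generate the fixed groups of the three involutions in $\Gamma(\cL_d)$, and hence all of $\Gamma(\cL_d)$. In the same way $\Gamma(3^n\cL_1)^3=\Gamma(3^{n+1}\cL_1)$, which gives the second claim because $\gamma_{k+2}=\gamma_k^3$.
\end{proof}

\begin{lemma}\label{rigid}
Let $k>m$. Let $G$ be a Schur $\sigma$-group with $\sigma$-inverted generators that matches $R_{t,b}$ to level $2k+1$, with defect $(\mu u_k,\lambda u_k)$. Then $G$ has $\sigma$-inverted generators for which it matches to the same level with defect $(\mu u_k,0)$.
\end{lemma}

\begin{proof}
For $\nu\in\{0,\pm1\}$, use \eqref{hensel} to find $(\alpha',\beta')\equiv(\alpha,\beta)\pmod{3^k}$ at which $(f_1,f_2)=(0,3^k\nu)$. Put
\[ x'=\sqrt{1+\alpha'}+\sqrt{\alpha'/\alpha}\,X,\qquad y'=\sqrt{1+\beta'}+\sqrt{\beta'/\beta}\,Y .\]
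The pure parts of $x'x^{-1}$ and $y'y^{-1}$ lie in $3^{k-1}\Z_3X$ and $3\Z_3Y$, hence in $\cL_1$. So $x',y'$ are $\sigma$-inverted generators of $P$, congruent to $x,y$ modulo $P'$. We have $r_1(x',y')=1$, and $r_{2,b}(x',y')$ has pure part $3^k\nu\sqrt{\beta'/\beta}\,Y$. By Lemma~\ref{lattice} we can choose $\nu$ so that this element has class $\lambda u_k$ in $L_{2k+1}(P)$.

The kernel $R_*$ of the map $F\to P$, $(x,y)\mapsto(x',y')$, is then the normal closure of $r_1$ and $r_{2,b}s^{-1}$, for some $s\in\gamma_{2k+1}(F)$ of class $\lambda u_k$. In $L_{2k+1}(G)$, these two relators have classes $\mu u_k$ and $0$.

Lift $x,y\in P$ along this map to $\sigma$-inverted elements $\varphi(x),\varphi(y)\in F$. This defines an automorphism $\varphi$ of $F$ that is trivial modulo $\Phi(F)$ and carries $R_{t,b}$ to $R_*$. By \eqref{hopf}, $\varphi(r_1)\equiv r_1$ and $\varphi(r_{2,b})\equiv r_{2,b}s^{-1}$ modulo $R_*^3[R_*,F]$. The images of $\varphi(x),\varphi(y)$ in $G$ are therefore the required generators.
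\end{proof}

Finally, we relate the defect to the transfer. Put $e_{2k}=z_k$ and $e_{2k+1}=u_k$.

\begin{proposition}\label{branch}
Let $G$ belong to family $t\in\{6,8\}$, with $r(G)=2$ and $G\not\cong P_t$. For suitable generators, $G$ matches $R_t$ to some level $c\geq4$ with a nonzero defect $(\mu e_c,\lambda e_c)$. Whenever this holds, $H=G/M_1'$ has order $3^{c+1}$ and class $c$, and
\[ V_1(x^iy^j)=(\mu i+\lambda j)e_c\in\gamma_c(H),\qquad M_1^{ab}\cong[3^{\lfloor c/2\rfloor},3^{\lceil c/2\rceil}] .\]
The number $c$ is an invariant of $H$, and so is $\lambda$ if $c$ is odd. If $G$ is a Schur $\sigma$-group, then $c$ is odd and the generators can be chosen $\sigma$-inverted.
\end{proposition}

\begin{proof}
Start at level $4$, and apply Lemma~\ref{move} at each odd level. Since $G\not\cong P_t$, we reach a nonzero defect of the stated form. With $\sigma$-inverted generators the defect vanishes at even levels, because $\sigma$ inverts $r_1,r_2$ and acts trivially on $L_{2k}$.

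By Lemmas~\ref{compare} and~\ref{flat}, $L_k(H)=L_k(\Delta)$ has basis $e_k$ for $2\le k\le c$. By \eqref{transfer}, the central elements $V_1(x),V_1(y)$ of $H$ have classes $\mu e_c,\lambda e_c$. Hence $\gamma_{c+1}(H)=1$, and the formula for $V_1$ follows. The powers $y^{3^j}$ for $j\geq1$ and $z^{3^j}$ for $j\geq0$ span the factors $L_{2j+1}(H)$ and $L_{2j+2}(H)$. So $M_1^{ab}=\langle z\rangle\times\langle y\rangle$, with the stated orders.

The subgroup $M_1^{ab}$ is the only abelian maximal subgroup of $H$. If $c=2k+1$, then $V_1(g)=g^{-\lambda3^k}$ for every $g$ in it, and this determines $\lambda$.
\end{proof}

\section{Criteria for a tower of length $3$}

The first result treats the kernel types E.6, E.14, E.8 and E.9, listed in this order. The theorem of Bush and Mayer is the case $\kappa=(3,1,3,4)\sim(1,4,3,1)$, $c=5$, $j=1$.

\begin{theorem}\label{thmE}
Let $G$ be any pro-$3$ group such that $G^{ab}\cong[3,3]$ and $\kappa=\kappa(G)$ is one of
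\[ (1,1,2,2),\qquad(3,1,2,2),\qquad(1,1,3,4),\qquad(3,1,3,4). \]
Then $G$ is finite, and there are integers $c\ge4$, $k=\lfloor c/2\rfloor$ and $0\le j\le k-1$ such that:
\begin{itemize}
\item[(i)] $\tau(G)=([3^k,3^{c-k}],T,[3,9],[3,9])$, where $T=[3,3,3]$ for the first two kernel types and $T=[3,9]$ for the last two;
\item[(ii)] $G''$ is cyclic of order $3^j$, and $|G|=3^{c+j+2}$;
\item[(iii)] $r(G)=2$ if and only if $j=k-1$, and $G$ is a Schur $\sigma$-group if and only if $j=k-1$ and $c$ is odd.
\end{itemize}
For each such triple $(\kappa,c,j)$ there are exactly two groups up to isomorphism if $c$ is odd and $\kappa_1=3$, and exactly one otherwise. The derived length is at most $3$, and it equals $3$ whenever $r(G)=2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{seven}, $G$ belongs to family $6$ for the first two kernel types and to family $8$ for the last two. In the standard numbering, $\kappa_1\notin\{0,2\}$. If $g\in\{x,xy,xy^{-1}\}$ and $M=\langle g,G'\rangle$, then $M'\ge\gamma_4$ because $[z,g,x]=-z_2$. So $M^{ab}$ has order $27$. It is $[3,3,3]$ if $q(g)\in\langle g\rangle$, and $[3,9]$ otherwise. As $q(x)=\varepsilon y$ and $q(x\pm y)=(\varepsilon-1)y$, this gives the last three entries in (i).

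\emph{Groups with $r(G)=2$.} The transfer $V_1$ of $P_t$ is trivial, so Proposition~\ref{branch} applies. It gives the first entry in (i), and shows that the condition on $\kappa$ is equivalent to $\mu\ne0$. Moreover $\kappa_1=1$ if and only if $\lambda=0$. Every $(c,\mu,\lambda)$ occurs: take the relations $r_1=s^\mu$ and $r_2=s^\lambda$, where $s\in\gamma_c(F)$ represents $e_c$.

If $c=2k+1$, then Proposition~\ref{key} shows that $G$ has order $3^{3k+2}$ and is determined by $(t,c,\mu,\lambda)$.

If $c=2k$, the same proposition gives $\mu u_k=\varepsilon\eta\lambda w_k$ and $L_{c+1}(G)\ne0$. So $w_k$ is a basis of $L_{c+1}(G)$, and $L_{c+2}(G)=0$ because $\theta=0$. Thus $|G|=3^{3k+1}$. Let $F/\tilde R$ be another group with the same $(t,c,\mu,\lambda)$. By Lemma~\ref{compare}, $G$ matches $\tilde R$ to level $c+1$. The defect lies in $\langle w_k\rangle^2$, so Lemma~\ref{move} removes it, and $G\cong F/\tilde R$.

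In both cases $|G|=3^{c+k+1}$ and $w_k\ne0$. So $M_1'$ has order $3^k$ and contains the element $w$ of order at least $3^k$. Hence $M_1'=\langle w\rangle$. As $G''\le M_1'\cap\gamma_5$ and $[u_1,z]=w_2\neq0$, we conclude that $G''=\langle w^3\rangle$, which has order $3^{k-1}$.

Replacing $(x,y)$ by $(x,y^{-1})$ changes $(\mu,\lambda)$ to $(-\mu,\lambda)$. Replacing it by $(x^{-1},y^{-1})$ multiplies $(\mu,\lambda)$ by $(-1)^{c+1}$. So we may take $\mu=1$, with $\lambda\in\{0,1\}$ if $c$ is even and $\lambda\in\{0,\pm1\}$ if $c$ is odd. These cases are distinguished by $\kappa$ and Proposition~\ref{branch}. For odd $c$ they are the Schur $\sigma$-groups $G_t(3^k,b)$ with $b\in\{0,\pm3^k\}$. For even $c$ they are not Schur $\sigma$-groups, by Proposition~\ref{branch}.

\emph{Arbitrary groups.} Write $G=\hat G/N$, where $\hat G$ is in the same family, $r(\hat G)=2$ and $N\le\gamma_4(\hat G)$. Since $\kappa$ has no zero entry, $\kappa(\hat G)=\kappa$. So $\hat G$ is one of the groups just found. Its quotient $H$ has maximal class, so every nontrivial normal subgroup of $H$ contains $\gamma_c(H)$, which is the image of $V_1$. As $V_1$ is nontrivial on $G$, the image of $N$ in $H$ is trivial. Hence $N\le\langle w\rangle\cap\gamma_4(\hat G)=\hat G''$.

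Conversely, each of the $k$ subgroups $N$ of the cyclic group $\hat G''$ is normal in $\hat G$, and $\hat G/N$ has the same $\kappa$, $\tau$ and $H$ as $\hat G$. By the observation after \eqref{hopf}, $r(\hat G/N)=2$ only for $N=1$.
\end{proof}

Each of the families $5$ and $7$ consists of a single group of order $3^5$, by Lemma~\ref{graded}. The next result therefore completes the list of Schur $\sigma$-groups in five of the seven families. We put $3^\infty=0$ in $\Z_3$.

\begin{theorem}\label{thmS}
The Schur $\sigma$-groups in families $4$, $6$ and $8$ are, without repetition,
\[ G_4(3^n,0),\qquad G_t(3^n,0),\qquad G_t(3^n,\pm3^m), \]
where $t\in\{6,8\}$, $2\le n\le\infty$, and $m$ is an integer with $2\le m\le n$. They are infinite for $n=\infty$, and otherwise have order $3^{3n+2}$ and class $2n+1$. So exactly $4n-1$ of them have order $3^{3n+2}$.

The groups $G_6(3^n,0)$ and $G_8(3^n,0)$ have derived length $3$. For the others, with $m=1$ in family $4$, we have $G^{(d)}=1$ if and only if
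\[ n\le\begin{cases}(m+1)\lfloor2^d/3\rfloor&\text{for $d$ odd,}\\ (m+1)\lfloor2^d/3\rfloor-m&\text{for $d$ even.}\end{cases} \]
In particular, their derived length is $3$ exactly when $n\le2m+2$.
\end{theorem}

\begin{proof}
For $n=\infty$ the groups are the full groups $P_{t,b}$. For finite $n$, the group $G=G_t(3^n,b)$ matches $R_{t,b}$ to level $2n+1$ with defect $(\eta u_n,0)$. Proposition~\ref{key} gives its order and class, and Lemma~\ref{compare} gives $G'\cong P_{t,b}'/\gamma_{2n+2}(P_{t,b})$. The derived lengths follow from Lemma~\ref{lattice} and \eqref{Ld}, except when $t\in\{6,8\}$ and $b=0$. In that case they follow from $P_t''=\langle w^3\rangle$, which holds by Lemma~\ref{flat} and the relation $[u_1,z]=w_2$.

The family and $n$ are invariants. For $t\in\{6,8\}$, Proposition~\ref{branch} shows that $b$ is one too. So there is no repetition.

Now let $G$ be a Schur $\sigma$-group in family $t$, with $\sigma$-inverted standard generators. If $G$ matches $R_{t,b}$ to level $2n+1$ with defect $(\mu u_n,0)$ and $\mu\ne0$, then $G\cong G_t(3^n,b)$. This follows from Proposition~\ref{key}, after replacing $y$ by $y^{-1}$ if necessary.

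Suppose that $t\in\{6,8\}$ and $G\not\cong P_t$. By Proposition~\ref{branch}, $G$ matches $R_t$ to some level $2m+1$ with a nonzero defect $(\mu u_m,\lambda u_m)$, where we take $\lambda\in\{0,\pm1\}$. With $b=\eta\lambda3^m$, it matches $R_{t,b}$ to this level with defect $(\mu u_m,0)$. If $\mu\ne0$ we are done. Otherwise $b\ne0$, and $G$ matches $R_{t,b}$ to level $2m+2$. For $t=4$ such a match also holds, with $b=0$ and $m=1$.

We now raise the level. At even levels the defect vanishes, as before. At level $2k+1$ with $k>m$, Lemmas~\ref{move} and~\ref{rigid} bring it to the form $(\mu u_k,0)$. Either $\mu\ne0$ at some stage, and $G\cong G_t(3^k,b)$, or $G$ matches $R_{t,b}$ to every level, and $G\cong G_t(0,b)$.
\end{proof}

We can now say exactly which kernel types bound the derived length.

\begin{theorem}\label{thmT}
Let $G$ be a pro-$3$ group with $G^{ab}\cong[3,3]$.
\begin{itemize}
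\item[(i)] If $\kappa(G)$ contains no transposition, then $G''$ is procyclic. In particular, $G$ has derived length at most $3$.
\item[(ii)] If $\kappa(G)$ contains a transposition and $G$ is a Schur $\sigma$-group, then some nonsolvable Schur $\sigma$-group has the same metabelianization as $G$, and hence the same $\tau$ and $\kappa$.
\item[(iii)] Every $\kappa\in\{0,\dots,4\}^4$ that contains a transposition is the kernel type of a nonsolvable Schur $\sigma$-group.
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $\dim L_3\le1$, or if $G$ is in family $5$ or $7$, then $G''=1$. In families $3$, $4$ and $9$ there is a transposition. So let $t\in\{6,8\}$, where $\kappa_2=1$ and hence $\kappa_1\ne2$. If $\kappa_1\ne0$, then Theorem~\ref{thmE} applies.

Suppose that $\kappa_1=0$. We show that $G$ is a quotient of $P_t$, which suffices because $P_t''=\langle w^3\rangle$. Let $G$ match $R_t$ to level $c$. Then $[R_t,F]$ maps trivially to $G/\gamma_{c+1}$. By \eqref{hopf} and Lemma~\ref{flat}, the image of $M_1'$ in $G/\gamma_{c+1}$ is central and generated by $w$. By \eqref{transfer}, $r_1,r_2\in M_1'\cap\gamma_4$. So $r_1\equiv w^{3i}$ and $r_2\equiv w^{3j}$ modulo $\gamma_{c+1}$, for some $i$ and $j$. With the generators $xw^{-i}$ and $yw^{-j}$, the group $G$ matches $R_t$ to level $c+1$. By induction it matches to every level.

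(ii) First let $t\in\{3,9\}$, and let $Q$ be the nonsolvable quotient of $P_t$ from Lemma~\ref{nonsolv}. Only the identity of $Q$ is fixed by $\Sigma$, whereas $S(x,y)\in L_4(Q)$ is fixed. So $S(x,y)=0$. By \eqref{Srel2}, $S(x,x)=S(y,y)$; call this element $s$. Then $[z,x,z]=-[s,y]$ and $[z,y,z]=[s,x]$ span $L_5(Q)$. Hence $Q''=\gamma_5(Q)$.

Present $G$ on $\sigma$-inverted standard generators, with $\sigma$-inverted admissible relators $\tilde r_1,\tilde r_2$. Their images in $Q$ lie in $\gamma_4(Q)$. They even lie in $\gamma_5(Q)=Q''$, since $\sigma$ is trivial on $L_4(Q)$. Choose $\sigma$-inverted $s_i\in F''$ with the same images. Then $\langle x,y\mid\tilde r_1=s_1,\ \tilde r_2=s_2\rangle$ is a Schur $\sigma$-group that maps onto $Q$ and has metabelianization $G/G''$.

In the remaining cases $t\in\{4,6,8\}$. By Theorem~\ref{thmS} and Proposition~\ref{branch}, $G=G_t(3^n,b)$, where $P=P_{t,b}$ is as in Lemma~\ref{lattice} and $n>m$. The group $P$ is nonsolvable, and we may assume that $n$ is finite. By Lemma~\ref{lattice}, $y^{3^n}=s$ in $P$ for some $s\in F''$. By \eqref{hopf}, $y^{3^n}s^{-1}$ lies in $\langle r_{2,b}\rangle[R_{t,b},F]$, which maps trivially to $G$ because $G$ has class $2n+1$. So $y^{3^n}$ is trivial in both $P/P''$ and $G/G''$, and these two groups coincide.

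(iii) We may assume that $\kappa=(2,1,\kappa_3,\kappa_4)$. By (ii), it suffices to find one Schur $\sigma$-group of this type. The group $P=\langle x,y\mid x^3,y^3\rangle$ is in family $3$, and $P/M_3'\cong P/M_4'\cong\Delta$. Let $N_i$ be the preimage of $M_i$ in $F$. The elements
\[ s_3=[z,xy^{-1},xy^{-1},xy^{-1}]\in N_4',\qquad s_4=[z,xy,xy,xy]\in N_3' \]
span $L_5(P/M_3')$ and $L_5(P/M_4')$ respectively. Replacing $s_i$ by $s_i\sigma(s_i)^{-1}$ keeps these properties and makes $s_i$ inverted by $\sigma$. For $a,b,a',b'\in\{0,\pm1\}$, the group
\[ G=\langle x,y\mid x^3=s_3^{a}s_4^{a'}s_3^{a},\ \ y^3=s_3^{b}s_4^{b'}s_3^{b}\rangle \]
is a Schur $\sigma$-group in family $3$, so its kernel type begins with $2,1$. We have $V_3(x)=s_3^{2a}$ and $V_3(y)=s_3^{2b}$, and $s_3\ne0$ in $L_5(G/M_3')$ by Lemma~\ref{compare}. So the choice of $(a,b)$ produces any value of $\kappa_3$. Independently, $(a',b')$ produces any value of $\kappa_4$.
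\end{proof}

\begin{corollary}\label{cor}
Let $K$ be a number field with $\mathrm{Cl}_3(K)\cong[3,3]$.
\begin{itemize}
\item[(i)] If $\kappa(K)$ contains no transposition, then $\ell_3(K)\le3$.
\item[(ii)] If $K$ is imaginary quadratic and $\kappa(K)$ is one of the four types of Theorem~\ref{thmE}, then $\ell_3(K)=3$.
\item[(iii)] If $K$ is real quadratic and $\kappa(K)$ is $(0,1,2,2)$ or $(0,1,3,4)$, that is, of type c, then $\ell_3(K)=3$.
\end{itemize}
Conversely, every $\kappa$ that contains a transposition is the capitulation type of number fields with $3$-class group $[3,3]$ and arbitrarily long finite $3$-class field towers.
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from Theorems~\ref{thmT} and~\ref{thmE}.

In (iii), the proof of Theorem~\ref{thmT}(i) shows that the Galois group is a finite quotient $G=P/N$ of $P=P_t$, with $t\in\{6,8\}$ and $N\le\gamma_4(P)$. By \eqref{hopf} and Hopf's formula, $H_2(G,\Z_3)=N/[N,P]$. So $r(G)=2+\dim N/N^3[N,P]$.

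Suppose that $G$ is metabelian. The $P$-module $\gamma_4(P)/P''\cong\gamma_4(\Delta)$ is uniserial, so $N=\gamma_j(P)\langle w^3\rangle$ for some $j\ge4$. If $j\ge5$, then $N^3[N,P]\le\gamma_6(P)$. Hence $w^3$ is a nonzero element of the kernel of the surjection $N/N^3[N,P]\to L_j(\Delta)$, and $r(G)\ge4$. If $j=4$, then $H_2(G,\Z_3)=L_4(P)$ is a nonzero quotient of $L_4(F)\otimes\F_3$. An automorphism inverting $G^{ab}$ acts trivially on it, so it does not act as $-1$ on $H^2(G,\F_3)$. Both cases are impossible for a real quadratic field.

For the converse, take a nonsolvable $G$ of type $\kappa$ from Theorem~\ref{thmT}(iii). For large $c$, the finite groups $G/\gamma_c(G)$ have type $\kappa$ and unbounded derived length. By Ozaki's theorem \cite{Oz}, every finite $3$-group is the Galois group of the $3$-class field tower of some number field.
\end{proof}

\begin{remark}
By Theorem~\ref{thmS}, the groups of order $3^{3n+2}$, $n\ge2$, constructed in \cite{BaBu} are the only finite Schur $\sigma$-groups in family $4$. By \cite{Lu}, the groups with $n=\infty$ do not arise from imaginary quadratic fields. We do not classify the Schur $\sigma$-groups in families $3$ and $9$, and we do not show that every finite group in our list arises from an imaginary quadratic field. Theorem~\ref{thmT}(ii) shows that, in the presence of a transposition, no bound on the length follows from the Schur $\sigma$ property together with $\tau$ and $\kappa$.
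\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} E. Ahlqvist and R. Pink, \emph{Schur $\sigma$-groups of type $(3,3)$ for $p=3$}, arXiv:2602.09889.

\bibitem{BaBu} L. Bartholdi and M. R. Bush, \emph{Maximal unramified $3$-extensions of imaginary quadratic fields and $\mathrm{SL}_2(\Z_3)$}, J. Number Theory \textbf{124} (2007), 159--166.

\bibitem{Bl} N. Blackburn, \emph{On a special class of $p$-groups}, Acta Math. \textbf{100} (1958), 45--92.

\bibitem{BBH1} N. Boston, M. R. Bush and F. Hajir, \emph{Heuristics for $p$-class towers of imaginary quadratic fields}, Math. Ann. \textbf{368} (2017), 633--669.

\bibitem{BBH2} N. Boston, M. R. Bush and F. Hajir, \emph{Heuristics for $p$-class towers of real quadratic fields}, J. Inst. Math. Jussieu \textbf{20} (2021), 1429--1452.

\bibitem{BrGo} J. R. Brink and R. Gold, \emph{Class field towers of imaginary quadratic fields}, Manuscripta Math. \textbf{57} (1987), 425--450.

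\bibitem{BuMa} M. R. Bush and D. C. Mayer, \emph{$3$-class field towers of exact length $3$}, J. Number Theory \textbf{147} (2015), 766--777; arXiv:1312.0251.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Go} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem{KoVe} H. Koch and B. B. Venkov, \emph{\"Uber den $p$-Klassenk\"orperturm eines imagin\"ar-quadratischen Zahlk\"orpers}, Ast\'erisque \textbf{24--25} (1975), 57--67.

\bibitem{La} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem{Lu} Y. Luo, \emph{On Boston's unramified conjecture for $\mathrm{GL}_2$ and McLeman's $(3,3)$-conjecture}, arXiv:2609.37252.

\bibitem{Ma1} D. C. Mayer, \emph{Periodic bifurcations in descendant trees of finite $p$-groups}, arXiv:1502.03390.

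\bibitem{Ma2} D. C. Mayer, \emph{Periodic sequences of $p$-class tower groups}, arXiv:1504.00851.

\bibitem{Ma3} D. C. Mayer, \emph{New number fields with known $p$-class tower}, arXiv:1510.00565.

\bibitem{Ma4} D. C. Mayer, \emph{Criteria for three-stage towers of $p$-class fields}, arXiv:1601.00179.

\bibitem{Ma5} D. C. Mayer, \emph{Modeling rooted in-trees by finite $p$-groups}, arXiv:1701.08020.

\bibitem{Oz} M. Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. \textbf{183} (2011), 649--680.

\bibitem{Pi} R. Pink, \emph{Classification of pro-$p$ subgroups of $\mathrm{SL}_2$ over a $p$-adic ring, $p$ an odd prime}, Compositio Math. \textbf{88} (1993), 251--264.

\bibitem{SoTa} A. Scholz and O. Taussky, \emph{Die Hauptideale der kubischen Klassenk\"orper imagin\"ar-quadratischer Zahlk\"orper}, J. Reine Angew. Math. \textbf{171} (1934), 19--41.

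\bibitem{Sc} R. Schoof, \emph{Infinite class field towers of quadratic fields}, J. Reine Angew. Math. \textbf{372} (1986), 209--220.

\bibitem{Se} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology \textbf{3} (1965), 413--420.

\bibitem{Sh} I. R. Shafarevich, \emph{Extensions with prescribed ramification points}, Publ. Math. IH\'ES \textbf{18} (1963), 71--95.

\bibitem{Zu} A. N. Zubkov, \emph{Non-abelian free pro-$p$-groups cannot be represented by $2\times2$ matrices}, Siberian Math. J. \textbf{28} (1987), 742--747.

\end{thebibliography}

\end{document}
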